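\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spt}{spt}

\title{Second order mean field games with density constraints:\\ the dynamic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

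\begin{abstract}
We study time-dependent second order Mean Field Game systems on a torus of any dimension under the constraint $m\le1$. For nondegenerate convex Hamiltonians with arbitrary power growth, we construct by duality a solution whose value function is bounded and whose pressure is an integrable function. When the growth is at most quadratic, the solution is unique, its density is positive, and it is a Nash equilibrium against all deviations. For the Hamiltonian $|\xi|^2/2$ we prove that, locally in time, the pressure is bounded and has bounded variation in space. Examples show that it can be discontinuous, and that it can be unbounded for an anisotropic quadratic Hamiltonian with a H\"older continuous cost.
\end{abstract}

\section{Introduction}

Mean Field Games (MFG), introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe equilibria of differential games with a continuum of small players. In models of crowds the density $m$ of the players cannot exceed a given capacity, say $1$. The problem of building an MFG theory with this hard congestion constraint was posed in \cite{Sa}. For players subject to independent noises, the variational approach leads to the system
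\begin{equation}\label{MFG}\tag{MFG}
\left\{
\begin{array}{ll}
-\p_tu-\Delta u+H(\nabla u)=f(x,m)+p&\text{in }Q:=(0,T)\times\Om,\\[3pt]
\p_tm-\Delta m-\diver(m\nabla H(\nabla u))=0&\text{in }Q,\\[3pt]
0\le m\le1,\quad p\ge0,\quad p(1-m)=0&\text{in }Q,\\[3pt]
m(0)=m_0,\quad u(T)=g+\pi,\quad\pi\ge0,\quad\pi(1-m(T))=0&\text{in }\Om.
\end{array}\right.
\end{equation}
Formally, it is the optimality condition of the problem
\begin{equation}\label{P}\tag{P}
\begin{array}{l}
\displaystyle\min\ \cJ(m,w):=\int_Q\Big[mL\Big(\frac wm\Big)+F(x,m)\Big]+\int_\Om g\,m(T),\\[8pt]
\text{s.t.}\quad\p_tm-\Delta m+\diver w=0,\quad m(0)=m_0,\quad0\le m\le1,
\end{array}
\end{equation}
where $L(v):=\sup_\xi\{-v\cdot\xi-H(\xi)\}$ and $F(x,m):=\int_0^mf(x,s)\,ds$. The pressure $p$ and its terminal counterpart $\pi$ should be tolls paid in the saturated region. Convex duality, however, only provides a measure, whereas a player has to integrate the toll along a path. The regularity of $p$ is therefore the central issue.

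M\'esz\'aros and Silva \cite{MS} solved the stationary version of \eqref{MFG}, with a pressure which is a measure, and left the dynamic case for future work; see also \cite{MS2}. The dynamic problem has since been treated without diffusion. Cardaliaguet, M\'esz\'aros and Santambrogio \cite{CMS} obtained $p\in L^2_{\loc}((0,T);BV)$ and a weak form of Nash equilibrium. For $H=|\xi|^2/2$, Lavenant and Santambrogio \cite{LS} proved that $p$ is bounded and $H^1$ in space. With diffusion, regularity of the multiplier is known for constraints given by smooth functionals of the law \cite{Da,CC}. The theory of unconstrained local couplings \cite{CGPT,Po,CG} does not give estimates on $p$ which survive the hard congestion limit. To our knowledge, neither the well-posedness of \eqref{MFG} nor the absolute continuity of its pressure was known. Diffusion does not make the pressure more regular: the $H^1$ estimate of \cite{LS} becomes false, because $p$ can jump at the boundary of the saturated region.

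The objective of this work is to treat the dynamic case. Let $\Om=\R^d/\ell\mathbb Z^d$ with $d\ge1$ and $\ell>1$, so that $|\Om|>1$. We assume that $f$ is Lipschitz on $\Om\times[0,1]$ and nondecreasing in $m$, that $g,m_0\in C^1(\Om)$, and that $0<m_0\le1$ and $\int_\Om m_0=1$. The Hamiltonian $H\in C^1(\R^d)$ satisfies $H\ge H(0)=0$ and, for some $\g>1$,
\begin{equation}\label{H}
\begin{gathered}
(\nabla H(\xi)-\nabla H(\eta))\cdot(\xi-\eta)\ge c\,(1+|\xi|+|\eta|)^{\g-2}|\xi-\eta|^2,\qquad
|\nabla H(\xi)|\le C(1+|\xi|)^{\g-1},\\
|\nabla H(\xi)-\nabla H(\eta)|\le C(1+|\xi|+|\eta|)^{\g-2}|\xi-\eta|\quad\text{if }\g>2.
\end{gathered}
\end{equation}
We set $q:=\g/(\g-1)$. Examples are $(1+|\xi|^2)^{\g/2}-1$ for every $\g>1$, and the Hamiltonians $|\xi|^\g/\g$ of \cite{MS} for $q\ge2$. There is no restriction on $d$, on $T$ or on the size of the data. Our results fall into three classes.

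\smallskip
\emph{Case 1: $\g>1$ arbitrary.} System \eqref{MFG} has a solution with $u$ and $\pi$ bounded and $p\in L^1(Q)$ (Theorem \ref{main}). The bound on $u$ comes from a truncation in the dual problem. The absolute continuity of $p$ comes from a cancellation: although $p$ may jump, the sum $p+m\Delta u$ has a locally integrable spatial gradient.

\emph{Case 2: $\g\le2$.} The solution is unique and $m>0$ a.e. If $\g<2$, then $m$ is H\"older continuous and bounded away from zero. The feedback $-\nabla H(\nabla u)$ is optimal among all controls for a player who ignores the constraint and pays the tolls (Theorem \ref{nash}).

\emph{Case 3: $H(\xi)=|\xi|^2/2$.} Locally in time, $p$, $\p_tu$, $\p_tm$, $\Delta u$ and $\Delta m$ are bounded, and $p\in L^2_{\loc}((0,T);BV(\Om))$ (Theorem \ref{quad}). The proof uses a maximum principle for a pair of parabolic equations running in opposite time directions. The $L^k$ estimates in this theorem fail for some anisotropic quadratic Hamiltonians (Proposition \ref{example}).

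\smallskip
The superquadratic case is not completely settled. For $\g>2$ the first equation holds in the relaxed sense of \cite{CGPT}, and \eqref{H} excludes the pure powers $|\xi|^\g/\g$, which degenerate at the origin.

Several of our tools are borrowed. The duality scheme is that of \cite{CGPT,CMS}. Regularity by comparison with translates goes back to \cite{Br,AF}, and was used for MFG in \cite{CMS,GM}. The Hopf--Cole variables and their monotonicity appear in \cite{Gu,CLLP}. Maximum principles for $\p_tu$ were used for first order systems by Lions; see \cite{Mu}.

The paper is organized as follows. Section \ref{s2} contains the notion of solution and some preliminary lemmas. In Section \ref{s3} we study \eqref{P} and its dual. Section \ref{s4} treats Cases 1 and 2, and Section \ref{s5} treats Case 3. Classical facts are collected in the Appendix.

\section{Notations and preliminary results}\label{s2}

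Subtracting a constant from $f$ changes $u$ by an affine function of time. Hence \emph{we assume from now on that $f\le0$}. We write
\[
\bar f:=f(x,m(t,x)),\qquad b:=\nabla H(\nabla u),\qquad\cH v:=-\p_tv-\Delta v+H(\nabla v).
\]
The subscript ``loc'' refers to compact subsets of $Q$. By $Q_r$, $r\le1$, we denote the intersection of $Q$ with any cylinder $(t-r^2,t+r^2)\times B_r(x)$. By \eqref{H}, $H$ and $L$ grow like $|\cdot|^\g$ and $|\cdot|^q$, and
\begin{equation}\label{breg}
B(\xi,\eta):=H(\xi)-H(\eta)-\nabla H(\eta)\cdot(\xi-\eta)\ge c\,(1+|\xi|+|\eta|)^{\g-2}|\xi-\eta|^2.
\end{equation}
Note also that
\begin{equation}\label{breg2}
H(\xi)=B(\xi,\nabla u)+b\cdot\xi-L(-b).
\end{equation}
For $m=0$ we set $mL(w/m)=0$ if $w=0$, and $+\infty$ otherwise. Let $\cK$ be the set of pairs $(m,w)$ with finite cost which satisfy the constraints in \eqref{P}. For such a pair $m$ is weakly continuous in time, $w\in L^q(Q)^d$, and $\nabla m\in L^q(Q)^d$ by (A1) in the Appendix. Moreover,
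\begin{equation}\label{room}
\int_\Om(1-m(t))=|\Om|-1>0\qquad\text{for all }t.
\end{equation}

\begin{lemma}\label{pair}
Let $u\in L^\infty(Q)$ satisfy $\nabla u\in L^\g(Q)^d$ and $-\p_tu-\Delta u\le a$, with $a\in L^1(Q)$. Then $u$ has weak-$*$ traces $u(0)$ and $u(T)$. If $(m,w)\in\cK$, the averages of $\int_\Om um$ over $(0,\tau)$ and $(T-\tau,T)$ converge to $\int_\Om u(0)m_0$ and $\int_\Om u(T)m(T)$ as $\tau\to0$, and
\[
\int_\Om u(0)m_0\le\int_\Om u(T)m(T)+\int_Q(am-w\cdot\nabla u).
\]
Equality holds if $-\p_tu-\Delta u=a$.
\end{lemma}

\begin{proof}
For smooth $\varphi\ge0$, the function $t\mapsto\int u\varphi$ is monotone up to an absolutely continuous function. This gives the traces. With $J=\nabla m-w$ we have $|\int u(t)(m(t)-m_0)|\le\|\nabla u(t)\|_\g\int_0^t\|J\|_q$. The average of this bound over $(0,\tau)$ is at most $\|\nabla u\|_{L^\g(Q)}\|J\|_{L^q((0,\tau)\times\Om)}$, which tends to zero. The same argument applies at $T$. Finally, testing with mollifications of $m$ gives $\frac d{dt}\int um\ge\int(w\cdot\nabla u-am)$ in $\mathcal D'(0,T)$, with equality in the case of an equation.
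\end{proof}

\begin{definition}\label{def}
A solution of \eqref{MFG} is a quadruple $(u,m,p,\pi)\in L^\infty(Q)\times L^\infty(Q)\times L^1(Q)\times L^\infty(\Om)$, with $\nabla u\in L^\g(Q)^d$, which satisfies the two equations in the sense of distributions and the other conditions a.e. If $\g>2$, the first equation is replaced by the inequality $\cH u\le\bar f+p$ together with
\begin{equation}\label{energy}
\int_\Om u(0)m_0=\int_Qm\,(L(-b)+\bar f+p)+\int_\Om(g+\pi)\,m(T).
\end{equation}
\end{definition}

For $\g\le2$, \eqref{energy} follows from Lemma \ref{pair}. For $\g>2$ it is a weak way of saying that the defect in the inequality is carried by $\{m=0\}$, like the measure $\mu$ in \cite{MS}. The next lemma is standard (compare \cite{Po}).

\begin{lemma}\label{FP}
Let $b\in L^2(Q)^d$. The problem $\p_tm-\Delta m-\diver(mb)=0$, $m(0)=m_0$, has at most one solution with $0\le m\le1$. For $\delta\in(0,1)$, the functions $\sigma_\delta=\log\frac{1+\delta}{m+\delta}\ge0$ and $b_\delta=\frac m{m+\delta}b$ satisfy
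\begin{equation}\label{log}
\p_t\sigma_\delta-\Delta\sigma_\delta+|\nabla\sigma_\delta|^2=-\diver b_\delta+b_\delta\cdot\nabla\sigma_\delta.
\end{equation}
Uniformly in $\delta$, $\sigma_\delta$ is bounded in $L^\infty(0,T;L^1)$ and $\nabla\sigma_\delta$ in $L^2(Q)^d$. In particular $m>0$ a.e.
\end{lemma}

\begin{proof}
Solutions lie in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$, so the chain rule applies. It gives \eqref{log}, and integrating \eqref{log} gives the bounds. If $n$ is the difference of two solutions and $\psi(n)=\sqrt{\delta^2+n^2}-\delta$, then $\frac d{dt}\int\psi(n)\le\frac14\int\psi''(n)n^2|b|^2\le\delta\int|b|^2$. Letting $\delta\to0$ yields $n=0$.
\end{proof}

\begin{lemma}\label{morrey}
Let $v\in C^{1,2}(\overline Q)$ satisfy $|v|\le K$ and $-\p_tv-\Delta v\ge-K(1+|\nabla v|^2)$. Then, with constants independent of $v$,
\begin{equation}\label{exp}
(\p_t+\Delta)e^{-(K+1)v}\ge c|\nabla v|^2-C\qquad\text{and}\qquad\int_{Q_r}|\nabla v|^2\le Cr^d.
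\end{equation}
\end{lemma}

\begin{proof}
The left side of the first inequality is at least $(K+1)e^{-(K+1)v}(|\nabla v|^2-K)$. For the second, multiply the first by a spatial cutoff at scale $r$ and integrate by parts.
\end{proof}

\section{The optimization problem and its dual}\label{s3}

\begin{proposition}\label{unique}
If $(u,m,p,\pi)$ solves \eqref{MFG}, then $(m,-mb)$ solves \eqref{P}. If $\g\le2$, then \eqref{MFG} has at most one solution. This holds even if $f$ is only continuous.
\end{proposition}

\begin{proof}
Apply Lemma \ref{pair} to $(m',w')\in\cK$ and subtract \eqref{energy}. Since $F(x,\cdot)$ is convex, $pm'\le pm$ and $\pi m'(T)\le\pi m(T)$, we obtain
\[
\cJ(m',w')-\cJ(m,-mb)\ge\int_Q\big[m'L(w'/m')+m'H(\nabla u)+w'\cdot\nabla u\big]\ge0.
\]
Thus $(m,-mb)$ is a minimizer, and every minimizer satisfies $w'=-m'b$.

Let $\g\le2$ and let $(u',m',p',\pi')$ be another solution. Since $b\in L^q\subset L^2$, Lemma \ref{FP} gives $m'=m>0$. Hence $\nabla u'=\nabla u$ and $u'=u+c(t)$. Then $p'-p=-\dot c(t)$ and $\pi'-\pi=c(T)$. Multiplying by $1-m$ and using \eqref{room}, we find $\dot c=0$ and $c(T)=0$.
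\end{proof}

We now construct a uniformly bounded minimizing sequence for the dual problem.

\begin{proposition}\label{seq}
There exist a solution $(m,w)$ of \eqref{P}, functions $u_k\in C^{1,2}(\overline Q)$ and a function $u$ with the following properties.
\begin{itemize}
\item[\rm(a)] $u_k\rightharpoonup u$ weakly-$*$ in $L^\infty(Q)$, $\nabla u_k\rightharpoonup\nabla u$ in $L^\g(Q)^d$, $\cH u_k$ is bounded in $L^1(Q)$, and $w=-mb$.
\item[\rm(b)] $u_k(T)\le g$, and for every smooth $g'<g$ we have $u_k\ge g'-C(g')(T-t)$ for large $k$.
\item[\rm(c)] If $P_k$ and $N_k$ are the positive and negative parts of $\cH u_k-\bar f$, then
\[
\int_Q\big[mB(\nabla u_k,\nabla u)+(1-m)P_k+mN_k\big]\to0.
\]
\item[\rm(d)] If $\g\le2$, then $-\p_tu_k-\Delta u_k\ge-C(1+|\nabla u_k|^2)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Duality.} Let $F^*(x,a)=\max_{0\le s\le1}\{as-F(x,s)\}$. For $v$ with $v(T)\le g$, set
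\[
\cD(v)=\int_QF^*(x,\cH v)-\int_\Om v(0)m_0.
\]
We apply the Fenchel--Rockafellar theorem \cite[Chapter III]{ET} on $C^2(\overline Q)$ with the operator $v\mapsto(-\p_tv-\Delta v,\nabla v)$. The functional $(a,\xi)\mapsto\int_QF^*(x,a+H(\xi))$ is convex and continuous on $C(\overline Q)^{1+d}$. By (A3), its conjugate at $(m,-w)$ is $\int_Q[mL(w/m)+F(x,m)]$ if $m,w$ are functions with $0\le m\le1$, and is $+\infty$ otherwise. For such $(m,w)$, the infimum of
\[
\int_Q[m(-\p_tv-\Delta v)-w\cdot\nabla v]-\int_\Om v(0)m_0
\]
over $v(T)\le g$ equals $-\int gm(T)$ if the constraints in \eqref{P} hold, and $-\infty$ otherwise. The heat flow of $m_0$ is admissible. Hence \eqref{P} has a solution $(m,w)$ and $\inf\cD=-\cJ(m,w)$. For $v\in C^{1,2}(\overline Q)$ with $v(T)\le g$, integration by parts gives
\begin{multline}\label{gap}
\cD(v)+\cJ(m,w)=\int_Q\big[F(x,m)+F^*(x,\cH v)-m\cH v\big]\\
+\int_Q\big[mL(w/m)+mH(\nabla v)+w\cdot\nabla v\big]+\int_\Om(g-v(T))m(T),
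\end{multline}
and the three integrands are nonnegative.

\emph{Step 2: Lower bound.} Take a minimizing sequence of smooth functions $\tilde v_k$ with $\tilde v_k(T)<g$, and smooth $g_k$ with $\max\{\tilde v_k(T),g-1/k\}\le g_k\le g$. Let $v_k\in C^{1,2}(\overline Q)$ solve
\[
\cH v_k=\max\{\cH\tilde v_k,-\|f\|_\infty\},\qquad v_k(T)=g_k.
\]
This solution exists because the right side is Lipschitz, so that comparison with spatial translates bounds the gradient a priori. By comparison, $v_k\ge\tilde v_k$ and $v_k$ satisfies (b). Since $F^*(x,a)=0$ for $a\le-\|f\|_\infty$, we have $\cD(v_k)\le\cD(\tilde v_k)$.

\emph{Step 3: Upper bound.} The function $\Theta(x,a)=F^*(x,a)-a$ is nonincreasing and $1$-Lipschitz in $a$. It is constant for $a\ge0$ because $f\le0$. We can write
\begin{equation}\label{rewrite}
\cD(v)=\int_Q\big[\Theta(x,\cH v)+H(\nabla v)\big]+\int_\Om(1-m_0)v(0)-\int_\Om v(T).
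\end{equation}
If $\g\le2$, choose $K$ with $H(\xi)\le K(1+|\xi|^2)$. Otherwise let $K=1$. Define $\phi(s)=s$ for $s\le\max g$ and $\phi'(s)=\exp(-K^2(s-\max g)^2)$ for $s\ge\max g$. Then $\phi$ is $C^2$ and bounded above, and $-\phi''\ge K\phi'(1-\phi')$.

Set $u_k=\phi(v_k)$. These functions are uniformly bounded for large $k$ and satisfy (b). By convexity, $E:=\phi'H(\nabla v_k)-H(\phi'\nabla v_k)\ge0$. Since $\cH u_k\ge\phi'\cH v_k-E$ and $\Theta(x,\phi'a)\le\Theta(x,a)$,
\[
\Theta(x,\cH u_k)+H(\nabla u_k)\le\Theta(x,\cH v_k)+E+H(\nabla u_k)\le\Theta(x,\cH v_k)+H(\nabla v_k).
\]
As $m_0\le1$, \eqref{rewrite} gives $\cD(u_k)\le\cD(v_k)$. If $\g\le2$, then
\[
-\p_tu_k-\Delta u_k\ge-C-(K\phi'+\phi'')|\nabla v_k|^2\ge-C-K|\nabla u_k|^2,
\]
which is (d).

\emph{Step 4: The limit.} By \eqref{rewrite}, $\nabla u_k$ is bounded in $L^\g$. Hence $\int_Q\cH u_k$ is bounded. Since $F^*(x,a)\ge a_+$, it follows that $\cH u_k$ is bounded in $L^1$. We pass to a weakly convergent subsequence. The three terms in \eqref{gap} tend to zero for $v=u_k$. By weak lower semicontinuity the second one gives $w=-mb$, and by \eqref{breg2} it then equals $\int_QmB(\nabla u_k,\nabla u)$.

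Let $I_k$ be the first integrand in \eqref{gap}. For $\delta\in(0,1)$, take $s=m+\delta(1-m)$ or $s=(1-\delta)m$ in the definition of $F^*$. This gives $(1-m)P_k+mN_k\le I_k/\delta+C\delta$, and (c) follows.
\end{proof}

\section{Optimality conditions and absolute continuity of the pressure}\label{s4}

\begin{theorem}\label{main}
For every $\g>1$, system \eqref{MFG} has a solution in the sense of Definition \ref{def}. If $\g\le2$, it is unique and $m>0$ a.e. If $\g<2$, then $m$ is H\"older continuous and positive on $\overline Q$, and $p,\p_tu,D^2u\in L^\g_{\loc}$.
\end{theorem}

We keep the objects of Proposition \ref{seq}. Up to a subsequence, $P_k$ converges weakly-$*$ in $Q$ to a finite measure $P\ge0$. We start with the density.

\begin{lemma}\label{density}
If $\g\le2$, then $\int_Q|\log m|\,(1+|\nabla u_k|^2)\le C$. If $\g<2$, then $m$ is H\"older continuous and positive on $\overline Q$.
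\end{lemma}

\begin{proof}
By (d), Lemma \ref{morrey} applies to $u_k$. The exponentials in \eqref{exp} are bounded in $L^\infty(Q)\cap L^2(0,T;H^1)$. By Lemma \ref{FP}, $\p_t\sigma_\delta$ is bounded in $L^1(Q)+L^2(0,T;H^{-1})$. Multiplying the first inequality in \eqref{exp} by $\sigma_\delta$ and integrating by parts, we get $\int_Q\sigma_\delta(1+|\nabla u_k|^2)\le C$. Now let $\delta\to0$.

Let $\kappa=2-\g>0$. The second inequality in \eqref{exp} passes to $u$, and Jensen's inequality gives
\[
\int_{Q_r}|b|\le Cr^{d+1+\kappa},\qquad\int_{Q_r}|b|^2\le Cr^{d+2\kappa}.
\]
As $m\le1$, Duhamel's formula and (A2) show that $m$ is H\"older continuous. By \eqref{log}, $\p_t\sigma_\delta-\Delta\sigma_\delta\le-\diver b_\delta+|b|^2/4$. Hence (A2) also bounds $\sigma_\delta$ from above, uniformly in $\delta$.
\end{proof}

For $z=(\tau,y)\in\R\times\R^d$ we write $\varphi^z=\varphi(\cdot+z)$, and we set
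\begin{gather*}
R_k(z)=mB(\nabla u_k^z,\nabla u)+(1-m)P_k^z+mN_k^z\ge0,\\
W_z=1+|\nabla u|+|\nabla u^z|,\qquad V=m+|\nabla m|+m|b|\in L^q(Q).
\end{gather*}
Note that $V=0$ a.e. on $\{m=0\}$, where we put $V^2/m=0$.

\begin{lemma}\label{transl}
Let $\theta\in C_c^\infty(0,T)$, $0\le\theta\le1$. For small $z$, the functions $W_z^{2-\g}V^2/m$ are equi-integrable on $\spt\theta\times\Om$, and
\begin{equation}\label{key}
\int_Q\theta^2mW_z^{\g-2}|\nabla u^z-\nabla u|^2\le C\limsup_{k\to\infty}\int_Q\theta^2R_k(z)\le C'|z|^2.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{key} follows from \eqref{breg} and weak lower semicontinuity.

\emph{Step 1: Comparison with a translate.} For $v\in C^{1,2}$, the equation for $m$ and \eqref{breg2} give
\begin{equation}\label{ddt}
\frac d{dt}\int_\Om vm=\int_\Om m\big[B(\nabla v,\nabla u)-L(-b)-\cH v\big].
\end{equation}
Apply this identity, and its analogue for $m^z$, to $v=u_k$ and $v=u_k^z$. Write $\cH u_k=\bar f+P_k-N_k$ and use (c). Discarding nonnegative terms, we obtain
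\[
\frac d{dt}\int_\Om(u_k^z-u_k)(m-m^z)\ge\int_\Om\big[R_k(z)+(m^z-m)(\bar f^z-\bar f)\big]-\e_k(t),
\]
where $\e_k\to0$ in $L^1$. Therefore
\begin{equation}\label{LL}
\limsup_k\int_Q\theta^2R_k(z)\le\int_Q(\theta^2)'(u^z-u)(m^z-m)-\int_Q\theta^2(m^z-m)(\bar f^z-\bar f).
\end{equation}
Let $G(x,s)=F(x+y,s)-F(x,s)$, so that $|G|+|\p_sG|\le C|y|$. By convexity, $(m^z-m)(\bar f^z-\bar f)\ge G(x,m^z)-G(x,m)$. Moving the time shift onto $\theta^2$, we bound the last term of \eqref{LL}, with its sign, by $C|\tau||y|+C|y|^2\|\nabla m\|_{L^1}$.

For the other term we use
\[
m^z-m=\diver\int_0^1\big(\tau(\nabla m+mb)+my\big)^{sz}\,ds.
\]
Integrate by parts and translate by $-sz$. The difference $\nabla u^z-\nabla u$ becomes $(\nabla u^{(1-s)z}-\nabla u)-(\nabla u^{-sz}-\nabla u)$, and $|(\theta^2)'(t-s\tau)|\le C(\theta(t)+|\tau|)$. Hence this term is at most
\[
C|z|^2+C\sup_{|s|\le1}\int_Q\theta\,|\nabla u^{sz}-\nabla u|\,(|\tau|V+|y|m).
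\]
The quantity $S=\sup_{|s|\le1}\limsup_k\int_Q\theta^2R_k(sz)$ is finite by (a). Apply the above to every $sz$, and use the Cauchy--Schwarz inequality and the first inequality in \eqref{key}. Since $\int mW_{sz}^{2-\g}\le C$, we get
\begin{equation}\label{S}
S\le C|z|^2+CS^{1/2}\Big(|y|+|\tau|\sup_{|s|\le1}\Big(\int_{\spt\theta\times\Om}W_{sz}^{2-\g}\frac{V^2}m\Big)^{1/2}\Big),
\end{equation}
where the last summand is absent if $\tau=0$. So \eqref{key} holds for all spatial translations, of any size. It holds for all small $z$ once the equi-integrability is proved.

\emph{Step 2: Equi-integrability.} If $\g<2$, then $m\ge c$ and $\int_AW_z^{2-\g}V^2\le\|W_z\|_{L^\g}^{2-\g}\|V\|_{L^q(A)}^2$ for every measurable $A$. If $\g\ge2$, then
\[
W_z^{2-\g}V^2/m\le C(1+|\nabla u|^\g+|\nabla m|^2/m),
\]
and it suffices to show that $|\nabla m|^2/m\in L^1_{\loc}$. For $\g=2$ this follows from Lemma \ref{FP}.

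For $\g>2$, let $m_h>0$ and $(mb)_h$ be the spatial convolutions with the probability density $\eta_h(y)=ch^{-d}e^{-|y|/h}$, and let $\hat b=(mb)_h/m_h$. Then
\begin{equation}\label{entropy}
\frac d{dt}\int_\Om m_h\log m_h+\int_\Om\frac{|\nabla m_h|^2}{m_h}=\int_\Om m_h\diver\hat b.
\end{equation}
Since $|\nabla\eta_h|=\eta_h/h$,
\[
|m_h\diver\hat b|=\Big|\int\nabla\eta_h(y)\cdot m^y(b^y-\hat b)\,dy\Big|\le\frac2h\int\eta_h(y)\,m^y|b^y-b|\,dy.
\]
By \eqref{H}, the Cauchy--Schwarz inequality and the spatial case of \eqref{key}, we have $\int_Q\theta m^y|b^y-b|\le C|y|$. Multiplying \eqref{entropy} by $\theta$ and integrating, we find $\int_Q\theta|\nabla m_h|^2/m_h\le C$. As $\theta$ is arbitrary, Fatou's lemma concludes the proof.
\end{proof}

\begin{proposition}\label{ac}
The measure $P$ has a density $p\in L^1(Q)$, and $p(1-m)=0$ a.e.
\end{proposition}

\begin{proof}
Multiply the identity $\cH u_k^z=\bar f^z+P_k^z-N_k^z$ by $m$ and use \eqref{breg2}. This gives
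\begin{equation}\label{point}
P_k^z=m\big[-\p_tu_k^z-\Delta u_k^z+b\cdot\nabla u_k^z-\bar f^z-L(-b)\big]+R_k(z).
\end{equation}
Let now $\eta_h$ be a standard mollifier on $\R^{1+d}$ supported in $\{|z|\le h\}$, and put $\varphi_h=\int\eta_h(z)\varphi^z\,dz$. Integrate \eqref{point} against $-\nabla_y\eta_h(z)$. This kernel has zero mean, so the term $L(-b)$ disappears. Letting $k\to\infty$, we obtain
\begin{equation}\label{cancel}
\nabla(P_h+m\Delta u_h)=-m\nabla\p_tu_h+\Delta u_h\nabla m+mD^2u_h\,b-m\nabla\bar f_h+r_h.
\end{equation}
The integrals $\int\theta^2R_k(z)$ are uniformly bounded and $\int|\nabla\eta_h|\le C/h$. Hence \eqref{key} and Fatou's lemma give
\begin{equation}\label{small}
\int_Q\theta^2|r_h|\le Ch,\qquad\int_Q\theta^2(1-m)P_h\le Ch^2.
\end{equation}
Next, $Y_h:=|D^2u_h|+|\nabla\p_tu_h|$ is bounded by $C/h$ times the average of $|\nabla u^z-\nabla u|$ over $|z|\le h$. By \eqref{key}, for every measurable $A\subset\spt\theta\times\Om$,
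\[
\int_A\theta\,VY_h\le C\sup_{|z|\le h}\Big(\int_AW_z^{2-\g}V^2/m\Big)^{1/2}.
\]
So the functions $VY_h$ are locally equi-integrable. They dominate $m\Delta u_h$ and the first three terms on the right of \eqref{cancel}. Also $\nabla\bar f\in L^1(Q)^d$. By the Dunford--Pettis theorem there is $\chi\in L^1_{\loc}$ such that $\nabla(P+\chi)\in L^1_{\loc}$.

By Poincar\'e's inequality, $P+\chi$ differs from its spatial average by a function in $L^1_{\loc}$. Thus $P=p\,dt\,dx+\nu(dt)\,dx$, where $0\le p\in L^1(Q)$ and $\nu\ge0$ is singular. By \eqref{room} and \eqref{small},
\[
\int_Q\theta^2(1-m)p_h+(|\Om|-1)\int_0^T\theta^2\nu_h\,dt\le Ch^2.
\]
Letting $h\to0$ gives $\nu=0$ and $p(1-m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: The equations.} The Fokker--Planck equation holds by (a). Since $\cH u_k\le\bar f+P_k$ and $H$ is convex, we have $\cH u\le\bar f+p$.

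If $\g\le2$, then $B(\nabla u_k,\nabla u)+N_k\le C(1+|\nabla u_k|^2+|\nabla u|^2)$ by (d). The integral of the left side over $\{m>\delta\}$ tends to zero by (c). By Lemma \ref{density}, its integral over $\{m\le\delta\}$ tends to zero with $\delta$, uniformly in $k$. Hence $N_k\to0$ and $H(\nabla u_k)\rightharpoonup H(\nabla u)$ in $L^1(Q)$, and so $\cH u=\bar f+p$.

\emph{Step 2: The terminal condition.} By (b), $\pi:=u(T)-g$ is nonnegative. Since $\cH u_k\le P_k$ and $H\ge0$,
\begin{equation}\label{terminal}
\frac d{dt}\int_\Om(1-m)u_k=\int_\Om\big[(1-m)(H(\nabla u_k)-\cH u_k)+mb\cdot\nabla u_k\big]\ge-\int_\Om\big[(1-m)P_k+|b||\nabla u_k|\big].
\end{equation}
Integrating over $(t,T)$ and letting $k\to\infty$, we get for a.e. $t$
\[
\int_\Om(1-m(t))u(t)\le\int_\Om(1-m(T))g+C\|b\|_{L^q((t,T)\times\Om)}.
\]
By Lemma \ref{pair}, $\int\pi(1-m(T))\le0$. Hence $\pi(1-m(T))=0$.

Finally, \eqref{ddt} for $v=u_k$, together with (c) and $p=mp$, gives $\frac d{dt}\int um=-\int m(L(-b)+\bar f+p)$. By Lemma \ref{pair} this is \eqref{energy}. So we have a solution. Uniqueness and the properties of $m$ follow from Proposition \ref{unique} and Lemma \ref{density}.

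\emph{Step 3: Higher integrability for $\g<2$.} Since $m\ge c$, \eqref{key} and H\"older's inequality give $D^2u,\nabla\p_tu\in L^\g_{\loc}$. As $u$ is bounded, the Gagliardo--Nirenberg inequality gives $\nabla u\in L^{2\g}_{\loc}$. By the equation and Poincar\'e's inequality, $p=c(t)+r$ with $r\in L^\g_{\loc}$. Multiplying by $1-m$ and using \eqref{room} shows that $c\in L^\g_{\loc}(0,T)$. Hence $p,\p_tu\in L^\g_{\loc}$.
\end{proof}

\subsection{The pressure as a price}

A \emph{control} is a progressively measurable process $\alpha$ with $\mathbb E\int_0^T|\alpha_t|^q\,dt<\infty$. It may be defined on any filtered probability space which carries a Brownian motion $\mathrm W$ and an initial position $X_0$ of law $m_0$. With $dX_t=\alpha_t\,dt+\sqrt2\,d\mathrm W_t$, its cost is
\[
J(\alpha)=\mathbb E\Big[\int_0^T\big(L(\alpha_t)+(\bar f+p)(t,X_t)\big)\,dt+(g+\pi)(X_T)\Big].
\]
No bound is imposed on the density of $X_t$.

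\begin{theorem}\label{nash}
Let $\g\le2$. The cost $J$ does not depend on the representatives of $\bar f$, $p$ and $\pi$. We have $J(\alpha)\ge\int_\Om u(0)m_0$, with equality if and only if $\alpha_t=-b(t,X_t)$ a.e. There is an optimal control for which $X_t$ has density $m(t)$ for all $t$.
\end{theorem}

\begin{proof}
Since $q\ge2$, we have $\int_0^T|\alpha|^2<\infty$ a.s. Hence the law of $X$ is absolutely continuous with respect to that of the uncontrolled process with uniform initial law \cite[Theorem 7.4]{LiSh}. This proves the first assertion. It also shows that $\int_0^T|\varphi_n(t,X_t)|\,dt\to0$ in probability whenever $\varphi_n\to0$ in $L^1(Q)$, and similarly at a fixed time.

We have $\p_tu+\Delta u\in L^1(Q)$, hence $u\in C([0,T];L^1)$, and $\nabla u\in L^2(Q)^d$ by Lemma \ref{morrey}. So we can pass to the limit in It\^o's formula for spatial mollifications of $u$. The process $u(t,X_t)$ therefore has the continuous modification
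\[
u(0,X_0)+\int_0^t\big(H(\nabla u)+\alpha\cdot\nabla u-\bar f-p\big)\,ds+\sqrt2\int_0^t\nabla u\cdot d\mathrm W,
\]
which is bounded by $\|u\|_\infty$. Localize, take expectations, and use monotone and dominated convergence. This gives
\[
J(\alpha)=\int_\Om u(0)m_0+\mathbb E\int_0^T\big(L(\alpha)+H(\nabla u)+\alpha\cdot\nabla u\big)\,dt,
\]
which proves the second assertion. Since $\int_Qm|b|^q<\infty$, the superposition principle (A4) gives the last one.
\end{proof}

\section{Bounded pressure via an approximation argument}\label{s5}

\begin{theorem}\label{quad}
Let $H(\xi)=|\xi|^2/2$. The solution of \eqref{MFG} satisfies $m\ge c>0$ in $Q$, and
\begin{itemize}
\item[\rm(i)] $p,\p_tu,\p_tm,D^2u,D^2m\in L^k_{\loc}$ for every $k<\infty$;
\item[\rm(ii)] $p,\p_tu,\p_tm,\Delta u,\Delta m\in L^\infty_{\loc}$, and $p\in L^2_{\loc}((0,T);BV(\Om))$.
\end{itemize}
Existence, uniqueness and {\rm(i)} remain true if $f$ is only continuous.
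\end{theorem}

\begin{proof}
\emph{Step 1: Penalization.} Let $f_\e\le0$, $g_\e$ and $m_{0,\e}$ be mollifications of the data. Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Fix also a smooth nondecreasing function $\omega$, with $\omega(s)=0$ for $s\le0$ and $\omega(s)=s^2$ for $s\ge1$. Set
\[
\Gamma(x,\rho)=\zeta(\rho/\e)f_\e(x,e^{\rho/2})+\omega(\rho/\e).
\]
Then $\Gamma\ge-C$, $\Gamma(x,0)=0$ and $\Gamma_\rho\ge0$. If $f$ is Lipschitz, we also have
\begin{equation}\label{hom}
|\Gamma_x|+|\rho\,\Gamma_\rho-2\Gamma|\le C.
\end{equation}
Constants below are independent of $\e$. Until Step 6 we omit the index $\e$ on the unknowns.

Consider the unconstrained MFG system with coupling $\Gamma(x,2\log m)$ and data $g_\e,m_{0,\e}$. In terms of $\rho=2\log m$ and $v=u+\rho$, it reads
\begin{equation}\label{uv}
-\p_tu-\Delta u+\tfrac12|\nabla u|^2=\Gamma(x,v-u),\qquad
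\p_tv-\Delta v-\tfrac12|\nabla v|^2=-\Gamma(x,v-u).
\end{equation}
First make $\omega$ constant for very large arguments. The system then has a classical solution, smooth in $Q$. Indeed, for a frozen bounded right side, $e^{-u/2}$ and $e^{v/2}$ solve linear equations, and Schauder's fixed point theorem applies to their product $m$.

Let $M=\max\{\max u,\max v\}$ and write $\Gamma=a\rho$ with $a\ge0$ bounded. Then
\[
\big(-\p_t-\Delta+\tfrac12\nabla u\cdot\nabla+a\big)(M-u)=a(M-v)\ge0,\quad
\big(\p_t-\Delta-\tfrac12\nabla v\cdot\nabla+a\big)(M-v)=a(M-u)\ge0.
\]
If $M>\max g_\e$, the maximum principle gives $u<M$ on $\overline Q$. As $v(0)\le u(0)$, it then gives $v<M$, a contradiction. So $M\le\max g_\e$. Moreover $u\ge-C$, because $\Gamma\ge-C$. Finally $v$ is a supersolution of the heat equation where $v<u$, so that $v\ge\min u+2\log\min m_0$. Thus
\begin{equation}\label{bounds}
|u|+|v|\le C,\qquad1/C\le m\le C,
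\end{equation}
and the truncation of $\omega$ can be chosen inactive.

\emph{Step 2: Space derivatives in $L^k$.} Let $A_1=-\p_t-\Delta+\nabla u\cdot\nabla$ and $A_2=\p_t-\Delta-\nabla v\cdot\nabla$. The equation for $m$ gives
\[
\frac d{dt}\int_\Om m\varphi=-\int_\Om mA_1\varphi=\int_\Om mA_2\varphi.
\]
Let $\p$ be $\p_t$ or $\p_{x_i}$, and put $\alpha=\p u$, $\beta=\p v$. Then $A_1\alpha=\p[\Gamma]=-A_2\beta$, where $\p[\Gamma]$ is the total derivative. For an even integer $k\ge2$, set
\[
X_k=\int_\Om(\alpha^k+\beta^k),\qquad Y=\int_\Om(\alpha^{k-2}|\nabla\alpha|^2+\beta^{k-2}|\nabla\beta|^2),\qquad E=\int_\Om m(\alpha^k-\beta^k).
\]
Using $A_1$ for $\alpha^k$ and $A_2$ for $\beta^k$, we obtain
\begin{equation}\label{Ek}
E'\ge cY+k\int_\Om m(\beta^{k-1}-\alpha^{k-1})\,\p[\Gamma].
\end{equation}
Take $\p=\p_{x_i}$. The contribution of $\omega(\rho/\e)$ to the last integral is nonnegative, since $\p\rho=\beta-\alpha$. The other part of $\Gamma$ is bounded. We integrate it by parts, using $\p m=m(\beta-\alpha)/2$, and get $E'\ge cY/2-C(1+X_k)$.

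By \eqref{bounds} and the identity $\int\alpha^{k+2}=-(k+1)\int u\,\alpha^k\p\alpha$, and likewise for $\beta$, we have $X_{k+2}\le CY$. Also $|E|\le CX_k$. Hence, for $\theta\in C_c^\infty(0,T)$ with $0\le\theta\le1$,
\[
\int_0^T\theta^{k/2+1}Y\le C\int_0^T\theta^{k/2}(1+X_k)\le C+C\Big(\int_0^T\theta^{k/2+1}Y\Big)^{k/(k+2)}.
\]
So $\nabla u$ and $\nabla v$ are bounded in $L^k_{\loc}$ for every $k$.

\emph{Step 3: Time derivatives in $L^k$.} Take $\p=\p_t$. Now $\p[\Gamma]=\Gamma_\rho(\beta-\alpha)$, so \eqref{Ek} gives $E'\ge cY$. By Step 2, $G(t)=\int_\Om(1+|\nabla u|+|\nabla v|)^{2k}$ is bounded in $L^1_{\loc}(0,T)$. We claim that
\begin{equation}\label{XE}
X_k\le C(Y+G),\qquad|E|\le C(Y+G)^{1-\frac1{2k}}G^{\frac1{2k}}.
\end{equation}
Poincar\'e's inequality for $|\alpha|^{k/2-1}\alpha$ gives $\iint|\alpha(x)-\alpha(y)|^k\,dx\,dy\le CY$. The weight $(1-m)_+$ has integral at least $|\Om|-1$, and $\Gamma$ is bounded on its support. Testing the first equation in \eqref{uv} with this weight gives $|\int(1-m)_+\alpha|^k\le CG$. The same holds for $\beta$, and the first inequality in \eqref{XE} follows.

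Next, $m(\beta-\alpha)=2\p_tm=\diver(m(\nabla u+\nabla v))$. Hence
\[
I:=\int_\Om m(\beta-\alpha)(\beta^{k-1}-\alpha^{k-1})\le CY^{1/2}X_k^{\frac{k-2}{2k}}G^{1/k}.
\]
Since $(\beta^k-\alpha^k)^2\le C(\beta-\alpha)(\beta^{k-1}-\alpha^{k-1})(\alpha^k+\beta^k)$, we have $|E|\le C(IX_k)^{1/2}$. This proves \eqref{XE}.

Multiply $E'\ge cY$ by $\theta^{2k}$, integrate by parts, and use \eqref{XE} and Young's inequality. We get $\int\theta^{2k}Y\le C$. So $\p_tu,\p_tv$ are bounded in $L^k_{\loc}$, and their gradients in $L^2_{\loc}$. Subtracting the equations \eqref{uv} gives, at each time,
\begin{equation}\label{slice}
-\Delta\rho+2\Gamma(x,\rho)=h:=-\p_tu-\p_tv+\tfrac12(|\nabla u|^2+|\nabla v|^2).
\end{equation}
Testing with powers of $\omega(\rho/\e)$, we find
\begin{equation}\label{Gk}
\|\Gamma(t)\|_{L^k(\Om)}\le\|h(t)\|_{L^k(\Om)}+C,\qquad2\le k\le\infty.
\end{equation}
By \eqref{uv} and the Calder\'on--Zygmund inequality, $\Gamma$, $D^2u$ and $D^2v$ are bounded in $L^k_{\loc}$ for all finite $k$. By the parabolic Sobolev embedding, $u,v,\nabla u,\nabla v$ are locally bounded and H\"older continuous, uniformly in $\e$.

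\emph{Step 4: A differential inequality.} In Steps 4 and 5, $f$ is Lipschitz. We work on a compact interval $\mathcal I\subset(0,T)$ containing $\spt\theta$ in its interior. Define
\[
\cM(Z_1,Z_2)=\big(A_1Z_1+\Gamma_\rho(Z_1-Z_2),\ A_2Z_2+\Gamma_\rho(Z_2-Z_1)\big).
\]
Since $\Gamma_\rho\ge0$, the function $\max\{Z_1,Z_2\}$ has no local maximum in an open set where both components of $\cM(Z_1,Z_2)$ are negative. We have $\cM(\p_tu,\p_tv)=0$. By \eqref{uv} and \eqref{hom},
\begin{align*}
\cM(\theta\p_tu,\theta\p_tv)&=\theta'(-\p_tu,\p_tv)=\theta'(\Delta u+\Gamma,\ \Delta v-\Gamma)+O(1),\\
\cM(\theta'u,\theta'v)&=\theta'(\Gamma-\rho\Gamma_\rho,\ \rho\Gamma_\rho-\Gamma)+O(1)=\theta'(-\Gamma,\Gamma)+O(1),\\
\cM(|\nabla u|^2,|\nabla v|^2)&=-2(|D^2u|^2,|D^2v|^2)-\Gamma_\rho|\nabla\rho|^2(1,1)+O(1).
\end{align*}
The unbounded term $\Gamma$ cancels between the first two lines. This is the reason for choosing a quadratic penalty. For either choice of sign, the functions
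\[
Z_1=\pm\p_t(\theta u)+|\nabla u|^2,\qquad Z_2=\pm\p_t(\theta v)+|\nabla v|^2
\]
therefore satisfy $\cM(Z_1,Z_2)\le(C_1,C_1)$ on $\mathcal I\times\Om$.

\emph{Step 5: The $L^\infty$ and $BV$ bounds.} Let $\max\{Z_1,Z_2\}$ attain its maximum $Z^*$ over $\mathcal I\times\Om$ at $(t_0,x_0)$. If $t_0\notin\spt\theta$, then $Z^*\le C$. Otherwise, conservation of mass provides a point $y$ with $m(t_0,y)\le1/|\Om|<1$. By Step 3 there is $r>0$, independent of $\e$, such that $[t_0-2r,t_0+2r]\subset\mathcal I$ and $m\le(1+1/|\Om|)/2$ on $[t_0-2r,t_0+2r]\times B_{2r}(y)$. For small $\e$ we have $\Gamma=f_\e(x,m)$ there. The interior Schauder estimates give
\[
Z_1,Z_2\le C_2\quad\text{on }\Sigma:=[t_0-r,t_0+r]\times\overline B_r(y).
\]
Lift all functions to $\R^d$ with $|x_0-y|<R:=\ell\sqrt d$, and suppose that $(t_0,x_0)\notin\Sigma$. Set
\[
\psi=R^2-|x-y|^2-R^2(t-t_0)^2/r^2,\qquad\mathcal O=\{\psi>0,\ |x-y|>r\},\qquad\Psi=e^{\lambda\psi}-1.
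\]
On $\mathcal O$ we have $A_j\Psi\le e^{\lambda\psi}(C\lambda-4\lambda^2r^2)<-C_1$ for $j=1,2$, if $\lambda$ is a large constant. So $\max\{Z_1,Z_2\}+\Psi$ attains its maximum over $\overline{\mathcal O}$ on the boundary. It exceeds $Z^*$ at $(t_0,x_0)\in\mathcal O$, and it is at most $Z^*$ on $\{\psi=0\}$. The maximum is therefore attained on $\Sigma$, and $Z^*\le C_2+e^{\lambda R^2}$.

Hence $\p_tu,\p_tv$ are bounded in $L^\infty_{\loc}$. By \eqref{Gk} and \eqref{uv}, so are $\Gamma$, $\Delta u$ and $\Delta v$. Finally, as in \cite{BK}, differentiate \eqref{slice} in $x_i$ and test with smooth approximations of the sign of $\p_{x_i}\rho$. This gives $\int_\Om\Gamma_\rho|\p_{x_i}\rho|\le C+\int_\Om|\p_{x_i}h|$. By Step 3, $\nabla[\Gamma]$ is bounded in $L^2_{\loc}((0,T);L^1(\Om))$.

\emph{Step 6: The limit equations.} Along a subsequence, $(u_\e,\nabla u_\e,m_\e)\to(u,\nabla u,m)$ locally uniformly, and $\Gamma$ converges weakly in $L^2_{\loc}$. The bound on $\omega(\rho_\e/\e)$ gives $m\le1$. Write the limit of $\Gamma$ as $\bar f+p$. Then $p\ge0$ because $\Gamma\ge f_\e(x,\min\{m_\e,1\})$, and $p=0$ on the open set $\{m<1\}$.

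By Lemma \ref{morrey}, $\nabla u_\e$ is bounded in $L^2(Q)^d$. Integrating \eqref{uv} then shows that $p\in L^1(Q)$. Both equations and the initial condition pass to the limit, and $m_\e(T)\rightharpoonup m(T)$. By comparison, $u_\e$ satisfies the lower bound in (b), so $\pi:=u(T)-g\ge0$. Since $(1-m_\e)\Gamma\le0$, the computation in \eqref{terminal} gives
\[
\frac d{dt}\int_\Om(1-m_\e)u_\e=\int_\Om\Big[\frac{1+m_\e}2|\nabla u_\e|^2-(1-m_\e)\Gamma\Big]\ge0.
\]
As before, this yields $\pi(1-m(T))=0$. The limit is thus a solution. It is unique by Proposition \ref{unique}, and it inherits the estimates above.
\end{proof}

\subsection{Limits to the regularity of the pressure}

\begin{remark}
In Theorem \ref{quad} the pressure need not be continuous, or $H^1$ in space. Let $d=1$ and let $E$ be a short closed interval. Take $u\ge0$ vanishing on $E$, smooth outside $E$, equal to $\operatorname{dist}(\cdot,E)^2/2$ near $E$, and such that $m=e^{-u}$ has mass $1$. Outside $E$ define $f=-u''+|u'|^2/2$. This function tends to $-1$ at $\p E$, and we extend it smoothly so that $f<0$ on $E$. Then $(u,m)$ is a stationary solution with $g=u$, $m_0=m$ and $p=-f\mathbf 1_E$.
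\end{remark}

We finally show that Theorem \ref{quad}(i) does not extend to all Hamiltonians satisfying \eqref{H}.

\begin{proposition}\label{example}
Let $d=4$. There exist $\lambda>1$, $s\in(0,1/5)$, a torus, data $g,m_0$ as above and a H\"older continuous $f=f(x)$ with the following property. For $H(\xi)=\frac12A\xi\cdot\xi$ with $A=\operatorname{diag}(\lambda^2,1,1,1)$, the solution of \eqref{MFG} is stationary and $p\notin L^{4/s}(\Om)$.
\end{proposition}

\begin{proof}
\emph{Step 1: The parameters.} Put $\phi=\pi/12$, $\kappa=2-s$, $\delta=s\pi/2$ and $\chi=\kappa\phi+\delta$. The function $\sin2\chi-\kappa\sin2\phi$ equals $\sqrt3/2-1$ at $s=0$ and $1/10$ at $s=1/5$. So we can choose first $s\in(0,1/5)$ and then $\psi\in(\phi,\pi/(2\kappa))$ such that
\begin{equation}\label{param}
\sin2\chi=\kappa\sin2\phi,\qquad\frac{\tan\kappa\psi}{\tan\psi}=\frac{\tan\chi}{\tan\phi}.
\end{equation}
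Indeed, the left side of the second equation is too small at $\psi=\phi$ and blows up at $\pi/(2\kappa)$. Let $\lambda=\tan\psi/\tan\phi>1$.

\emph{Step 2: A homogeneous solution of the linearized equations.} Write $x=(x_1,x')$, $y=|x'|$ and $x_1+iy=re^{i\vartheta}$. For functions of $(x_1,y)$ on $\R^4$,
\[
y\Delta\varphi=(\p_1^2+\p_y^2)(y\varphi),\qquad y\diver(A\nabla\varphi)=(\lambda^2\p_1^2+\p_y^2)(y\varphi).
\]
We define functions $U,N$, even in $x_1$. For $\vartheta\le\phi$, let $U=c_1\operatorname{Im}(x_1+i\lambda y)^{\kappa+1}$ and $N=0$. For $\phi\le\vartheta\le\pi-\phi$, let
\begin{gather*}
U=r^{\kappa+1}\sin((\kappa+1)\vartheta+\delta),\qquad N=c_2r^{\kappa+1}\nu(\vartheta),\\
\nu(\vartheta)=\sin(\chi+\phi)\sin((\kappa-1)\vartheta+\delta)-\sin(\chi-\phi)\sin((\kappa+1)\vartheta+\delta).
\end{gather*}
These expressions are symmetric about $\vartheta=\pi/2$. Choose $c_1>0$ so that $U$ is continuous. On the two sides of the ray $\vartheta=\phi$, the ratio $x_1\p_1U/((\kappa+1)U)$ equals $(1+\tan\psi\cot\kappa\psi)^{-1}$ and $(1+\tan\phi\cot\chi)^{-1}$. Also $\nu(\phi)=0$ and $\nu'(\phi)=\kappa\sin2\phi-\sin2\chi$. By \eqref{param}, $U$ and $N$ are therefore $C^1$. Moreover,
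\[
\nu''+(\kappa+1)^2\nu=4\kappa\sin(\chi+\phi)\sin((\kappa-1)\vartheta+\delta)>0.
\]
By variation of constants, $\nu\ge0$ as long as $(\kappa+1)\vartheta+\delta\le\pi$. For the remaining $\vartheta\le\pi/2$, both terms of $\nu$ are nonnegative. Thus $\nu\ge0$.

In the outer sector, $(\lambda^2\p_1^2+\p_y^2)U=(\lambda^2-1)\kappa(\kappa+1)r^{\kappa-1}\sin((\kappa-1)\vartheta+\delta)$. This equals $(\p_1^2+\p_y^2)N$ for a suitable $c_2>0$. For $0<\vartheta<\phi$ both expressions vanish, and $-(\p_1^2+\p_y^2)U=(\lambda^2-1)\p_1^2U>0$.

Hence $u_0=U/y$ and $n_0=N/y$ are homogeneous of degree $\kappa$, locally $C^{1,1}$ away from the origin, and satisfy in $\R^4$
\[
p_0:=-\Delta u_0\ge0,\qquad\Delta n_0=\diver(A\nabla u_0),\qquad n_0\ge0,\qquad n_0p_0=0.
\]
The function $p_0$ is nonzero and homogeneous of degree $-s$.

\emph{Step 3: The nonlinear system.} Take $0\le\zeta\in C_c^\infty(B_{1/4})$, constant and positive near $0$, and so small that $n=\zeta n_0\le1/2$. Choose $\ell$ with $\ell^4=1+\int n$, and put $m=1-n$. Let $u_1$ solve on $\Om$
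\[
\diver(mA\nabla u_1)=\Delta n-\diver(A\nabla(\zeta u_0))+\diver(nA\nabla(\zeta u_0)).
\]
The right side has zero mean. It is H\"older continuous: the second derivatives of $u_0$ and $n_0$ cancel in the first two terms, and appear in the third only through $n_0\Delta n_0$, which is locally Lipschitz. By Schauder theory, $D^2u_1$ is H\"older continuous. Set
\[
u=\zeta u_0+u_1,\qquad p=\zeta p_0,\qquad f=-\Delta u+H(\nabla u)-p.
\]
Then $f$ is H\"older continuous, $\Delta m+\diver(mA\nabla u)=0$ and $p(1-m)=0$. So $(u,m,p,0)$ solves \eqref{MFG} with $g=u$ and $m_0=m$, and $p\notin L^{4/s}(\Om)$.
\end{proof}

\section*{Appendix}

We recall the classical results used above. For linear parabolic theory we refer to \cite{LSU}. Let $\mathsf G$ be the heat kernel of $\Om$.

\smallskip\noindent
(A1) Let $w\in L^r(Q)^d$ with $1<r<\infty$, and $m_0\in C^1(\Om)$. The distributional solution of $\p_tm-\Delta m=-\diver w$, $m(0)=m_0$, is given by Duhamel's formula, and $\nabla m\in L^r(Q)^d$.

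\smallskip\noindent
(A2) Let $j\in\{0,1\}$ and $\kappa\in(0,1)$. If $\int_{Q_r}|\varphi|\le Kr^{d+j+\kappa}$ for all $Q_r$, then the space-time convolution $\nabla^j\mathsf G*\varphi$ is bounded and H\"older continuous on $\overline Q$, with norm at most $CK$. This follows by summing over dyadic parabolic annuli. Indeed, at parabolic distance $r$ from the origin the kernel is bounded by $Cr^{-d-j}$, and its increments over parabolic distance $h\le r/2$ are bounded by $Chr^{-d-j-1}$.

\smallskip\noindent
(A3) (\cite{Ro}) Let $\Phi:\overline Q\times\R^n\to\R$ be continuous, and convex in its last variable. The conjugate of $\varphi\mapsto\int_Q\Phi(\cdot,\varphi)$ on $C(\overline Q)^n$ equals $\int_Q\Phi^*(\cdot,\mu)$ if the measure $\mu$ is absolutely continuous, and $+\infty$ otherwise.

\smallskip\noindent
(A4) (\cite[Theorem 2.5]{Tr}, applied after embedding $\Om$ in a Euclidean space) Let $m$ be a weakly continuous curve of probability densities which solves $\p_tm-\Delta m-\diver(mb)=0$, with $\int_Qm|b|<\infty$. Then $dX_t=-b(t,X_t)\,dt+\sqrt2\,d\mathrm W_t$ has a weak solution whose marginals are $m(t)$.

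\end{document}
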